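\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\hr}{\hat\rho}
\newcommand{\hp}{\hat p}
\newcommand{\cR}{\mathcal R}

\begin{document}
\begin{center}
{\large\bf The exact range of couplings for non-exotic wormholes\\ in $R^2$ gravity with a linear trace term}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Static, spherically symmetric, asymptotically flat wormholes are studied in $f(R,T)=R+\alpha R^2+\beta T$ gravity, with no ansatz for the shape or red shift function. For the mean-pressure matter Lagrangian, a wormhole obeying all four energy conditions everywhere exists if and only if $\alpha\ne0$ and $\beta<-8\pi$, or $\alpha=0$ and $\beta<-48\pi/5$. For $\alpha=0$, the masses and throat radii allowed by the dominant energy condition are characterized by one sharp inequality. For $\alpha\neq0$, the source can be a perfect fluid, which is impossible in the linear theory.
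\end{abstract}

\section{Introduction}
Geometries joining two distant regions go back to Flamm \cite{flamm} and to Einstein and Rosen \cite{er}. Morris and Thorne \cite{mt} formulated the conditions under which such a bridge can be crossed, and found that general relativity then needs matter violating the null energy condition (NEC). Visser \cite{visser} confined this matter to a thin shell. Bronnikov, Baleevskikh and Skvortsova \cite{bbs} proved that it cannot have isotropic pressure if both ends are flat.

Modified gravity offers a way around the first restriction, although not an easy one. In $f(R)$ gravity the NEC excludes wormholes as long as $df/dR>0$ \cite{bs,bss}. Butcher \cite{butcher} showed, for scalar fields, that letting the effective Newton constant change sign between the two ends does not help in spherical symmetry. The $f(R,T)$ theory of Harko et al.\ \cite{harko} has more freedom, and the model $R+\alpha R^2+\beta T$ was explored for particular metrics in \cite{sms,gs,cdp}. Godani and Samanta \cite{gs} took a logarithmic shape function and estimated the values of $\alpha$, $\beta$ and the throat radius for which exotic matter is absent. For $\alpha=0$, Rosa and Kull \cite{rk} obtained power-law wormholes obeying the energy conditions in the whole space-time, on the branch $\beta<-8\pi$. Banerjee et al.\ \cite{btim} recently classified the constant red shift solutions of a teleparallel analogue. The non-exotic solutions of \cite{rk,btim} have zero mass.

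Our aim is to answer the question of \cite{gs} for all shape and red shift functions at once. We find that the dominant energy condition has its own threshold, $\beta=-48\pi/5$, in the linear theory, and that an $R^2$ term of either sign moves this threshold to $-8\pi$. We also determine the admissible masses and throat radii of the linear theory, and all couplings that admit a non-exotic perfect-fluid wormhole. Section 2 contains the field equations and two families of solutions. The theorems are stated and proved in Section 3, and Section 4 concludes.

\section{Field Equations \& Wormhole Geometry}
In terms of the proper distance $x\in\mathbb R$, the metric is
\begin{equation}\label{metric}
ds^2=-N^2dt^2+dx^2+r^2d\Omega^2,\qquad N=e^{\Phi}.
\end{equation}
A prime denotes $d/dx$. We put $n=\Phi'$, $h=r'/r$ and $F=1+2\alpha R$. The shape function is $b=r(1-r'^2)$, and
\[
R=-2\left(n'+2h'+n^2+2nh+3h^2-r^{-2}\right).
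\]
By a \emph{wormhole} we mean a smooth metric \eqref{metric} with $r>0$ such that, as $x\to\pm\infty$, $\Phi$ has finite limits and
\begin{equation}\label{af}
r'\to\pm1,\qquad rn\to0,\qquad F\to1,\qquad rF'\to0 .
\end{equation}
Its throat radius is $r_0=\min r$. Its masses are $M_\pm=\lim_{x\to\pm\infty}b/2$, when these limits exist. Reflection symmetry is not assumed.

The matter is $T^\mu{}_\nu={\rm diag}(-\rho,p_r,p_t,p_t)$, with mean pressure $P=(p_r+2p_t)/3$. The field equations are \cite{harko,rk}
\begin{equation}\label{fe}
FG_{\mu\nu}+Ug_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F=(8\pi+\beta)T_{\mu\nu}+\beta\left(\tfrac12T-L_m\right)g_{\mu\nu},
\end{equation}
where $U=\alpha R^2/2$. We take $L_m=P$, as in \cite{rk}. The other usual choice, $L_m=-\rho$, is settled at the end of Section 3.

Let $(\hr,\hp_r,\hp_t)$ be the orthonormal components of \emph{minus} the left side of \eqref{fe}. We call this triple the source, and write $\hat P=(\hp_r+2\hp_t)/3$. Explicitly,
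\begin{equation}\label{source}
\begin{aligned}
\hr&=F(2h'+3h^2-r^{-2})+U+F''+2hF',\\
\hp_r&=F(r^{-2}-2nh-h^2)-U-(n+2h)F',\\
\hp_t&=-F(n'+h'+n^2+nh+h^2)-U-F''-(n+h)F'.
\end{aligned}
\end{equation}
The field equations then read
\begin{equation}\label{matter}
\hr+\hp_i=-(8\pi+\beta)(\rho+p_i)\quad(i=r,t),\qquad \hr-\hat P=-(8\pi+2\beta)(\rho-P).
\end{equation}
For $\beta<-8\pi$ they determine the matter from the metric. Multiplying all lengths by $L$ replaces $\alpha$ by $L^2\alpha$ and divides the source by $L^2$, so only the sign of $\alpha$ matters for existence.

For $\alpha\ne0$ it is convenient to regard $F$ in \eqref{source} as an independent function. We then put
\[
\cR=\frac{F-1}{2\alpha},\qquad U=\frac{(F-1)^2}{8\alpha},
\]
and impose $R=\cR$ as a further equation. With $\Box F=F''+(n+2h)F'$, the following identities hold for any $F$:
\begin{align}
\hr-\hp_r-2\hp_t&=3\Box F-\cR-F(R-\cR),\label{i1}\\
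F(n'+n^2+2nh)+nF'&=\Box F-\hr-\tfrac12FR+U,\label{i2}\\
\hp_r'+(\hr+\hp_r)n-2h(\hp_t-\hp_r)&=\tfrac12(R-\cR)F'.\label{i3}
\end{align}
The last is the Bianchi identity. For $\alpha=0$ it holds with zero right side.

Below, $\theta$ is a smooth step function, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. We require $\theta'>0$ in between and $\theta'$ nonincreasing near $1$.

\bigskip\noindent\textbf{Case 1: Anisotropic solutions.} These are smoothed versions of Visser's wormholes \cite{visser}. For $M_\pm<r_0/2$ define
\begin{equation}\label{X}
X=\sqrt{\Big(1-\frac{2M_+}{r_0}\Big)\Big(1-\frac{2M_-}{r_0}\Big)},\qquad s=\frac{1+X}{4X}.
\end{equation}

\begin{proposition}\label{p1}
Let $\mathcal C\subset\mathbb R^3$ be an open convex cone containing $(1,0,0)$ and $(1,0,-s)$. There is a wormhole with masses $M_\pm$ and throat radius $r_0$ whose source lies in $\mathcal C$ everywhere, and for which $F>0$, both for $\alpha=0$ and for all sufficiently small $|\alpha|$.
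\end{proposition}

\begin{proof}
Let $\alpha=0$ first. For $M=M_\pm$, and for $r$ larger than a number slightly below $r_0$, put
\[
\nu=\frac{M}{r(r-2M)},\qquad p_1=\int_r^\infty r^{-k}\nu\,dr,
\]
\[
b=2M+\eta\int_r^\infty(r^{-k}-p_1)r^2dr,\qquad \frac{d\Phi}{dr}=\frac{b-\eta r^3p_1}{2r(r-b)},
\]
with $k>3$ and $\eta>0$. Then $\hr=\eta(r^{-k}-p_1)$ and $\hp_r=\eta p_1$. By \eqref{i3}, $\hp_t-\hp_r=\frac12\eta r^{1-k}(d\Phi/dr-\nu)$. Since $|p_1|\le Cr^{-k}/k$, the source is
\[
\eta r^{-k}\left[(1,0,0)+O(1/k)+O(\eta)\right].
\]
Taking $k$ large and then $\eta$ small keeps the bracket in a compact subset of $\mathcal C$.

Join the two exteriors at $x=0$, at a common radius $r_1$ near $r_0$, with $\Phi$ continuous. For $\eta=0$ the jumps across $x=0$ are
\[
[h]=\frac{V_++V_-}{r_1},\qquad [n+h]=\frac{V_++V_-}{2r_1}\Big(1+\frac1{V_+V_-}\Big),\qquad V_\pm=\sqrt{1-\frac{2M_\pm}{r_1}} .
\]
Hence $S=(2[h],0,-[n+h])$ is close to a positive multiple of $(1,0,-s)$, and lies in $\mathcal C$.

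Convolve $\Phi$ and $\ln r$ with $\ell^{-1}\theta'(x/\ell)$, and return to the original functions by a fixed cutoff away from $x=0$. Outside $|x|\le\ell$ the source changes by $o(1)$ as $\ell\to0$, and only on a compact set. Inside it equals
\[
\ell^{-1}\theta'S+(1-\theta)e_-+\theta e_++O\big(\theta(1-\theta)\big)+O(\ell),
\]
where $e_\pm\in\mathcal C$ are the one-sided limits of the source. Where $\theta$ is close to $0$ or $1$, the terms after the first already sum to an element of $\mathcal C$. Elsewhere the first term dominates. So the source is in $\mathcal C$ for small $\ell$. The minimum of $r$ depends continuously on $r_1$ and tends to $r_1$ uniformly as $\ell\to0$. Some choice of $r_1$ therefore makes it exactly $r_0$.

For this fixed metric $R_{\mu\nu}=O(r^{-k})$, and each derivative gains a factor $1/r$. The terms proportional to $\alpha$ in \eqref{source} are thus $O(\alpha r^{-k-2})$, which proves the last assertion.
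\end{proof}

\noindent\textbf{Case 2: Isotropic solutions.} When $\hp_r=\hp_t=\hp$ we write $w=\hr+\hp$.

\begin{proposition}\label{p2}
For every $\alpha\neq0$ and $j>2$ there is a reflection-symmetric wormhole of finite mass with $\hp_r=\hp_t$ and
\begin{equation}\label{target}
w>0,\qquad -jw\le\hp\le w/2
\end{equation}
everywhere. The ratio $r_0/\sqrt{|\alpha|}$ can be made arbitrarily small.
\end{proposition}

\begin{proof}
By scaling we may take $\alpha=\sigma\epsilon^{-2}$, with $\sigma=\pm1$ and $\epsilon>0$ small. Then $\cR=\sigma\epsilon^2(F-1)/2$ and $U=\sigma\epsilon^2(F-1)^2/8$. We perturb a solution of the limiting problem $\epsilon=0$, in which $R=0$ and the source is linear in $F$.

\medskip\noindent\emph{Step 1. Equations where $F>0$.} Introduce
\[
d\tau=-\frac{dx}{FNr^2},\qquad \phi=\ln F,\qquad \zeta=\frac1{FNr},\qquad \Gamma=FN^2r^4=\zeta^{-4}e^{-3\phi-2\Phi},
\]
and denote $d/d\tau$ by a dot. Then $\ddot\phi=\Gamma\Box F$, and $\ddot\Phi/\Gamma$ is the left side of \eqref{i2}. Also
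\begin{equation}\label{kin}
rn=-\zeta\dot\Phi,\qquad rF'/F=-\zeta\dot\phi,\qquad r(n+h+F'/F)=\dot\zeta .
\end{equation}
For a given function $\phi(\tau)$, put $\Theta=3\ddot\phi/\Gamma-\cR$ and consider the system
\begin{equation}\label{sys}
\begin{aligned}
\ddot\Phi&=-2\ddot\phi+\Gamma\left(\tfrac12\cR-3p-U\right),\\
\dot\zeta&=\left\{1+\zeta^2\left[\dot\Phi^2+\dot\Phi\dot\phi+\dot\phi^2-\Gamma(p+U)\right]\right\}^{1/2},\\
\dot p&=-(\Theta+4p)\dot\Phi .
\end{aligned}
\end{equation}
Every solution with $\dot\zeta>0$ has $R=\cR$, $\hp_r=\hp_t=p$ and $w=\Theta+4p$. To see this, let $\triangle=\hp_t-\hp_r$. The second equation says that $\hp_r=p$. The first, together with \eqref{i1} and \eqref{i2}, gives $F(R-\cR)=4\triangle$ and $\hr+p=\Theta+4p-2\triangle$. The third reduces \eqref{i3} to $\triangle\,(n+h+F'/F)=0$. Hence $\triangle=0$.

For $\epsilon=0$ the system has the vacuum solutions of Brans \cite{brans,bss},
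\begin{equation}\label{brans}
\phi=-q\tau,\qquad \Phi=a\tau,\qquad \zeta=\gamma^{-1}\sinh\gamma\tau,\qquad p=0,\qquad \gamma^2=a^2-aq+q^2,
\end{equation}
with spatial infinity at $\tau=0$.

\medskip\noindent\emph{Step 2. The limiting solution.} Take $n=0$ and the spatial Schwarzschild metric
\[
r=(1-v^2)^{-1},\qquad dx=2r^2dv,
\]
which has $r'=v$ and $R=0$. For $|\delta|\le\frac12$ define $F$ by
\begin{equation}\label{core}
F_{vv}=6r^4,\qquad F(0)=-1,\qquad F_v(0)=\delta .
\end{equation}
Then $vF_v-F=r^3$, and \eqref{source} with $U=0$ gives
\[
\hr=\frac{F_{vv}}{4r^4}=\frac32,\qquad \hp_r=-\frac{vF_v-F}{r^3}=-1,\qquad \hp_t=-1 .
\]
So this core satisfies \eqref{target} strictly.

At $v=3/4$ both $F$ and $F'$ are positive, because $F_{vv}\ge6$. There let $n$ jump to $n_+=-2/\sqrt{3F}$, keeping
\[
Z=(r,F,K,Y),\qquad K=n+2h,\qquad Y=F'+\tfrac12Fn
\]
continuous. By \eqref{source}, $\hp_r$ jumps by $\frac34Fn_+^2=1$, so it becomes zero. The quantity $n+h+F'/F$ does not jump and is positive, and $F'$ remains positive.

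These outer data belong to a solution \eqref{brans} with $a,q>0$, at some $\tau=\tau_s$. Indeed, by \eqref{kin} the values of $rn$ and $rF'/F$ fix $a/\gamma$, $q/\gamma$ and $\gamma\tau_s$. The value of $r$ then fixes $\gamma$. The values of $h$ agree because both sets of data have $\hp_r=0$ and $n+h+F'/F>0$. Finally we multiply $F$ and $N$ in the core by positive constants so that they match too. The numbers $a,q,\tau_s$ are continuous in $\delta$. Fix $\tau_*>\max_\delta\tau_s$.

\medskip\noindent\emph{Step 3. The exterior for $\epsilon>0$.} Choose a smooth function $u(y)$, $y\ge0$, with
\begin{equation}\label{u}
u(0)=-1,\qquad \frac{d^iu}{dy^i}=O\big((1+y)^{-3-i}\big),\qquad 6u_{yy}-\sigma u\ge c(1+y)^{-3},\quad c>0.
\end{equation}
For $\sigma=1$ take $u=-(1+y/9)^{-3}$. For $\sigma=-1$ take
\[
u=(1+y)^{-3}+\int_y^\infty\sin\Big(\frac{z-y}{\sqrt6}\Big)\chi(z)\,dz ,
\]
where $\chi\ge0$ is a smooth bump in $(\sqrt6\pi,2\sqrt6\pi)$, normalized so that $u(0)=-1$. The integral contributes $\sqrt6\chi$ to $6u_{yy}+u$.

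With $y=\epsilon/\tau$ and an integer $k\ge5$, prescribe
\[
\phi=q\tau u(y)+\epsilon\tau^k,\qquad 0<\tau\le\tau_* .
\]
We always take $\epsilon$ small in terms of $k$; in particular $\epsilon k^2(1+\tau_*)^k\le1$. The constants in the following estimates are then independent of $\epsilon$, $\delta$ and $k$. The function $\omega=\epsilon^2\tau(1+y)^{-3}$ increases with $\tau$ and is at most $\tau^3$. The derivative $\dot\phi$ is bounded, and
\begin{equation}\label{est}
\ddot\phi=q\epsilon^2\tau^{-3}u_{yy}+\epsilon k(k-1)\tau^{k-2},\qquad \cR=\tfrac12\sigma q\epsilon^2\tau u+O(\tau\omega),\qquad U=O(\tau\omega).
\end{equation}
The function
\[
\Psi=a-2(\dot\phi+q)-\frac{\sigma q}4\int_0^{\epsilon/\tau}zu(z)\,dz
\]
is bounded, and tends to $a$ at each fixed $\tau>0$ as $\epsilon\to0$.

Integrate \eqref{sys} from $\tau=0$, with $\zeta$, $\Phi$, $\dot\Phi-\Psi$ and $p$ vanishing there. The first equation becomes
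\begin{equation}\label{int}
\dot\Phi-\Psi=\int_0^\tau\left[\tfrac12\Gamma\cR-\tfrac14\sigma q\epsilon^2\tau^{-3}u-\Gamma(3p+U)\right]d\tau .
\end{equation}
Consider the three integral equations on the unit ball of the norm
\[
\sup_{0<\tau\le\tau_1}\left(\tau^{-3/2}|\zeta-\tau|+|\dot\Phi-\Psi|+\tau^{-7/2}|p|\right).
\]
On this ball $\Gamma=\tau^{-4}(1+O(\tau^{1/2}))$ and $\Theta=O(\tau^3)$. By \eqref{est}, the integrand in \eqref{int} is
\[
O(\tau^{-7/2}\omega+\tau^{-4}|p|)=O(\tau^{-1/2}).
\]
The new values of $\zeta-\tau$, $\dot\Phi-\Psi$ and $p$ are therefore $O(\tau^{5/2})$, $O(\tau^{1/2})$ and $O(\tau^4)$. For two points of the ball the differences obey the same three bounds, multiplied by the distance between the points. For a small fixed $\tau_1$ the map is thus a contraction of the ball. Its fixed point is smooth for $\tau>0$ and continuous in $\delta$. By \eqref{kin} it satisfies \eqref{af}, and $b/2$ tends to the finite limit $-\dot\Phi(0)$.

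As $\epsilon\to0$, both $\omega$ and $\Theta$ tend to zero pointwise. The third equation of \eqref{sys} can be written $(N^4p)\dot{}=-N^4\Theta\dot\Phi$, so $p\to0$. Dominated convergence in \eqref{int} gives $\dot\Phi\to a$, and Gronwall's inequality gives $\zeta\to\gamma^{-1}\sinh\gamma\tau$. On $[\tau_1,\tau_*]$ the system is regular. Hence the solution extends to $\tau_*$ and converges smoothly there to \eqref{brans}, uniformly in $\delta$. In particular $\tau^4\Gamma$ is bounded above and below on $(0,\tau_*]$.

To check the inequalities, split $\Theta=\Theta_1+\Theta_2$ with $\Theta_2=3\epsilon k(k-1)\tau^{k-2}/\Gamma>0$. By \eqref{est},
\[
\Theta_1=\tfrac12q\epsilon^2\tau(6u_{yy}-\sigma u)+O(\tau^{1/2}\omega),\qquad |p|\le C\int_0^\tau|\Theta|\,d\tau\le C'\tau\omega+\frac{C'}k\Theta_2 .
\]
Fix $k\ge20C'$. By \eqref{u} there is $\tau_2>0$ such that $\Theta_1\ge10C'\tau\omega$ on $(0,\tau_2]$. On $[\tau_2,\tau_*]$ both $\omega$ and $\Theta_1$ are $O(\epsilon^2)$, whereas $\Theta_2$ is bounded below by a positive multiple of $\epsilon$. So for small $\epsilon$ we have $\Theta>0$ and $|p|\le\Theta/10$ throughout. It follows that $w>0$ and $w\ge6|p|$. Quantities belonging to this exterior will carry the subscript $\epsilon$.

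\medskip\noindent\emph{Step 4. Continuation through $F=0$.} For a prescribed function $n(x)$, the equations $R=\cR$ and $\hp_r=\hp_t$ are equivalent to
\begin{equation}\label{Z}
\begin{aligned}
r'&=rh,& K'&=r^{-2}-n^2-2nh-3h^2-\tfrac12\cR,\\
F'&=Y-\tfrac12Fn,\qquad& Y'&=\tfrac12KF'-F\left(\tfrac12K'+n^2-nh+r^{-2}\right),
\end{aligned}
\end{equation}
with $h=(K-n)/2$. This system for $Z$ is regular at $F=0$ and does not contain $n'$. By \eqref{source},
\[
\hp=\Pi(Z,n),\qquad w=\hr+\hp_t=-\tfrac32Fn'+H(Z,n),
\]
where $\Pi$ and $H$ are smooth, also in $\epsilon$.

Let $x_s$ correspond to $\tau_s$. Integrate \eqref{Z} inward from $Z(x_s)=Z_\epsilon(x_s)$, with
\[
n=\theta\Big(1+\frac{x-x_s}{\ell}\Big)\,n_\epsilon ,
\]
so that $n=0$ for $x\le x_s-2\ell$. In the layer $[x_s-2\ell,x_s]$, the functions $F$ and $-n_\epsilon$ have positive lower bounds. Since $\theta$ is monotone, Gronwall's inequality gives $|Z-Z_\epsilon|\le C\ell(1-\theta)$. Consequently
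\begin{equation}\label{layer}
w\ge w_\epsilon+c\,\theta'/\ell-C(1-\theta),\qquad |\hp-p_\epsilon|\le C(1-\theta).
\end{equation}
On the part of the layer where $\theta\le\theta_0$, we can instead compare with the core at $v=3/4$. As $\epsilon,\ell\to0$,
\[
w\ge w_{\rm core}-C\theta_0-o(1),\qquad |\hp-\hp_{\rm core}|\le C\theta_0+o(1).
\]
For a small fixed $\theta_0$ this gives \eqref{target} there. Where $\theta\ge\theta_0$ we have $1-\theta\le C\theta'$, so \eqref{layer} gives \eqref{target} for small $\ell$.

Inside the layer, the solution converges smoothly as $\epsilon,\ell\to0$ to the core on $-\frac12\le v\le\frac34$, uniformly in $\delta$. Thus \eqref{target} holds there as well. Moreover $r'$ has a simple zero $x_0$ near $v=0$, depending continuously on $\delta$. By \eqref{core}, $F'(x_0)$ has opposite signs for $\delta=\frac12$ and $\delta=-\frac12$. For some $\delta$, therefore, $r'(x_0)=F'(x_0)=0$.

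With $n=0$ the system \eqref{Z} is invariant under reflection, so this solution is even about $x_0$. Reflecting the region $x\ge x_0$ gives the required smooth wormhole. Its throat radius tends to $1$, while $|\alpha|=\epsilon^{-2}$.
\end{proof}

\section{Results}
The NEC is $\rho+p_i\ge0$ for $i=r,t$. The weak condition (WEC) adds $\rho\geq0$, and the strong condition (SEC) adds $\rho+3P\ge0$. The dominant condition (DEC) is $\rho\pm p_i\ge0$, and implies the WEC. All conditions are required at every point.

\begin{theorem}\label{t1}
A wormhole obeying the DEC exists if and only if
\[
\alpha\neq0,\quad\beta<-8\pi,\qquad\text{or}\qquad\alpha=0,\quad\beta<-\frac{48\pi}5 .
\]
In each of these cases there is one obeying all four energy conditions. If $\alpha\le0$, a wormhole obeying the DEC and having $F>0$ exists if and only if $\beta<-48\pi/5$.
\end{theorem}

\begin{theorem}\label{t2}
Let $\alpha=0$ and $\beta<-48\pi/5$. Real numbers $M_+,M_-$ and $r_0>0$ are the masses and throat radius of a wormhole obeying the DEC if and only if $M_\pm<r_0/2$ and
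\begin{equation}\label{ineq}
\sqrt{\Big(1-\frac{2M_+}{r_0}\Big)\Big(1-\frac{2M_-}{r_0}\Big)}>\max\left\{\frac13,\ \frac{\beta}{5\beta+48\pi}\right\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t3}
A wormhole with $p_r=p_t$ obeying the NEC exists if and only if $\alpha\neq0$ and $\beta<-8\pi$. It can be chosen to obey the DEC, and also the SEC when $\beta>-24\pi$.
\end{theorem}

The proofs are divided according to the value of $\beta$.

\bigskip\noindent\textbf{Case 1: $\beta\ge-8\pi$.} Here even the NEC is impossible, for every $\alpha$. The argument is Butcher's \cite{butcher}, transcribed to this model. Equations \eqref{source} give
\[
Nr^2(\hr+\hp_t)=-\big(FNr^2(n-h)\big)'-FN,\qquad \frac{\hr+\hp_r}{Nr^2}=\Big(\frac{F'+2hF}{Nr^2}\Big)'+\frac{6Fh^2}{Nr^2}.
\]
By \eqref{matter}, the NEC makes both left sides nonpositive. A component of $\{F<0\}$ would be a bounded interval, and the first right side would have positive integral over it. Hence $F\ge0$. But then the second right side has positive integral over $\mathbb R$, by \eqref{af}. This is a contradiction.

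The metrics of \cite{gs} are wormholes in our sense. The non-exotic ranges reported there with $\beta\ge-25$ therefore cannot hold on the whole space-time. For instance, at $\alpha=\beta=0$ their shape function gives $8\pi r_0^2(\rho+p_r)=db/dr-1<0$ at the throat.

\medskip
In the remaining cases put
\[
\kappa=-(8\pi+\beta)>0,\qquad \lambda=\frac{8\pi+2\beta}{8\pi+\beta}=2+\frac{8\pi}\kappa .
\]
The values $\beta=-24\pi,\ -12\pi,\ -48\pi/5$ correspond to $\lambda=5/2,\ 4,\ 7$. From \eqref{matter},
\begin{equation}\label{ec}
\begin{aligned}
\kappa(\rho+p_i)&=\hr+\hp_i,\\
\lambda\kappa(\rho-p_r)&=\hr-\tfrac{2\lambda+1}3\hp_r+\tfrac{2(\lambda-1)}3\hp_t,\\
\lambda\kappa(\rho-p_t)&=\hr+\tfrac{\lambda-1}3\hp_r-\tfrac{\lambda+2}3\hp_t,\\
\lambda\kappa(\rho+3P)&=(2\lambda-1)\hr+(2\lambda+1)\hat P .
\end{aligned}
\end{equation}
Two of the DEC inequalities have the form $\hr+c_1\hp_r+c_2\hp_t\ge0$, with
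\begin{equation}\label{cc}
(c_1,c_2)=\Big(-\frac{2\lambda+1}3,\ \frac{2(\lambda-1)}3\Big)\qquad\text{or}\qquad(c_1,c_2)=(0,1).
\end{equation}
In both cases $c_1<1$. The number $c_2-1-c_1$ equals $2c_2$ for the first pair and $0$ for the second.

For $\alpha=0$, put $\psi=c_2n+(c_2-2)h$ and eliminate $n$ from \eqref{source}. Such an inequality becomes
\begin{equation}\label{ric}
\psi'\le Q(r,\psi,h):=\frac{(4-c_2)(c_2-1-c_1)h^2+(c_2-4-2c_1)\psi h-\psi^2}{c_2}-\frac{1-c_1}{r^2},
\end{equation}
with equality in vacuum.

\bigskip\noindent\textbf{Case 2: $-48\pi/5\le\beta<-8\pi$.}

\noindent\textbf{Subcase 2(i): $\alpha=0$.} Take the first pair in \eqref{cc}. Since $\lambda\ge7$, we have $c_2\ge4$, and \eqref{ric} gives $\psi'<0$ at every zero of $\psi$. On the other hand $r\psi\to\pm(c_2-2)$ as $x\to\pm\infty$, so $\psi$ must pass from negative to positive values. Thus no wormhole obeys the DEC.

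\medskip\noindent\textbf{Subcase 2(ii): $\alpha<0$ and $F>0$.} By \eqref{af}, the metric $Fg_{\mu\nu}$ is a wormhole of the $\alpha=0$ theory. The conformal transformation law of the Einstein tensor shows that its source in that theory is
\[
\frac{(\hr,\hp_r,\hp_t)}{F^2}-\frac U{F^2}(1,-1,-1)-\frac{3F'^2}{4F^3}(1,1,-1).
\]
For the first pair in \eqref{cc}, $1-c_1-c_2=2$ and $1+c_1-c_2=-2c_2$. Since $U\le0$, the last two terms contribute nonnegatively to $\hr+c_1\hp_r+c_2\hp_t$. The DEC would therefore imply \eqref{ric} for $Fg_{\mu\nu}$, which Subcase 2(i) has shown to be impossible.

\medskip\noindent\textbf{Subcase 2(iii): $\alpha\ne0$, with no condition on $F$.} Take the wormhole of Proposition \ref{p2}. By \eqref{ec} it has $p_r=p_t=P$ and
\[
\kappa(\rho+P)=w,\qquad\lambda\kappa(\rho-P)=w-2\hp,\qquad\lambda\kappa(\rho+3P)=(2\lambda-1)w+2\hp .
\]
By \eqref{target}, the DEC holds for every $\beta<-8\pi$. If $\lambda>5/2$, the choice $j=\lambda-\frac12$ gives the SEC as well. In particular, all four conditions hold throughout Case 2.

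This also proves the existence part of Theorem \ref{t3}. The converse follows from Case 1 and from the theorem of \cite{bbs}, which states that a metric \eqref{metric} with $Nr\to\infty$ at both ends cannot have $G^x{}_x$ equal to the angular components of $G^\mu{}_\nu$ everywhere. For $\alpha=0$ and $\beta\neq-8\pi$, this equality is exactly $p_r=p_t$.

\bigskip\noindent\textbf{Case 3: $\beta<-48\pi/5$.} Now $0<c_2<4$ for both pairs in \eqref{cc}. The two values of $c_2/(4-c_2)$ are
\[
\frac{\lambda-1}{7-\lambda}=\frac\beta{5\beta+48\pi}\qquad\text{and}\qquad\frac13 .
\]

\noindent\textbf{Subcase 3(i): Existence.} Let $\mathcal C$ be the cone on which the right sides in the first three lines of \eqref{ec} are positive. It contains $(1,0,0)$. It contains $(1,0,-s)$ precisely when $c_2s<1$ for both pairs. By \eqref{X} this means $X>c_2/(4-c_2)$ for both pairs, which is \eqref{ineq}. Proposition \ref{p1} now gives the ``if'' part of Theorem \ref{t2}.

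Choose the masses so that, in addition, $X\ge1$. Then $s\le\frac12$, and the last line of \eqref{ec} is also positive on $(1,0,0)$ and $(1,0,-s)$. We may add it to the definition of $\mathcal C$. Proposition \ref{p1}, followed by a sufficiently large rescaling of lengths, then gives for every $\alpha$ a wormhole with $F>0$ obeying all four conditions. This completes the proof of Theorem \ref{t1}.

\medskip\noindent\textbf{Subcase 3(ii): Necessity of \eqref{ineq} for $\alpha=0$.} The DEC and \eqref{matter} give $\hr+\hp_i\ge0$ and $\hr\ge\hat P$. Hence $\hr\ge0$ and $|\hp_r|\le5\hr$.

Let $r(x_0)=r_0$. Since $\hr+\hp_r=2N(r'/N)'/r$, we have $r'\ge0$ for $x\ge x_0$. On this half-line the mass function $m=b/2$ is nonincreasing, because $m'=-\frac12\hr r^2r'$.

Fix either pair in \eqref{cc}. Let $V(\xi)$ be the positive root of
\begin{equation}\label{V}
(4-c_2)V^2+2\xi V-c_2=0,
\end{equation}
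and define a second mass function
\[
\mu(r,\psi)=\frac r2\left(1-V(r\psi)^2\right).
\]
Since $V$ is decreasing, $\partial_\psi\mu>0$. A Schwarzschild exterior has $rn=(1-r'^2)/(2r')$, which gives $V(r\psi)=r'$. So $\mu$ is the mass of the Schwarzschild exterior that has the given values of $r$ and $\psi$.

By \eqref{ric},
\[
\mu'\le J(h):=rh\,\partial_r\mu+Q(r,\psi,h)\,\partial_\psi\mu .
\]
At fixed $r$ and $\psi$, the polynomial $J$ is convex in $h$, and $J(0)<0$. Also $J(V/r)=0$, because $\mu$ is constant along the Schwarzschild solution and \eqref{ric} is an equality there. Therefore $\mu'<0$ wherever $0\le r'<V$, that is, wherever $\mu<m$.

It follows that the locally Lipschitz function $\min(m,\mu)$ is nonincreasing for $x\ge x_0$. It decreases strictly near $x_0$, where $r'=0$.

We claim that its limit is $M_+$. Since $M_+$ is finite, $\int^\infty\hr r^2dr$ converges. Hence $r^3\hp_r\to0$ along some sequence going to infinity. By \eqref{source},
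\[
r\psi=\frac{c_2-(4-c_2)r'^2}{2r'}-\frac{c_2r^2\hp_r}{2r'} .
\]
Along the sequence, therefore, $V-r'=O(r^2\hp_r)$ and $\mu-m=O(r^3\hp_r)\to0$. This proves the claim.

We conclude that $M_+<\mu(x_0)$. With $\xi_0=c_2r_0n(x_0)$, this says that $1-2M_+/r_0>V(\xi_0)^2$. The same argument with $x$ reversed gives $1-2M_-/r_0>V(-\xi_0)^2$. By \eqref{V},
\[
V(\xi_0)V(-\xi_0)=\frac{c_2}{4-c_2}.
\]
Applying this to both pairs proves \eqref{ineq}, and with it Theorem \ref{t2}.

\medskip
For equal masses $M$, inequality \eqref{ineq} becomes
\[
\frac M{r_0}<\frac13\quad(\beta\le-24\pi),\qquad\qquad\frac M{r_0}<\frac{2(\beta+12\pi)}{5\beta+48\pi}\quad\Big(-24\pi\le\beta<-\frac{48\pi}5\Big).
\]
Zero-mass wormholes, including the power-law family of \cite{rk}, can thus obey the DEC only for $\beta<-12\pi$. For $-12\pi\le\beta<-48\pi/5$ at least one mass must be negative.

\bigskip\noindent\textbf{The choice $L_m=-\rho$.} Reference \cite{gs} specifies a pressure Lagrangian, but the coefficients in its expressions for $\rho$, $p_r$ and $p_t$ are those of $L_m=-\rho$. We therefore record the answer for this choice too. The first relation in \eqref{matter} is unchanged, so Case 1 still applies. For $\beta<-8\pi$, equation \eqref{fe} gives
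\[
\lambda\kappa(\rho+3P)=\hr+3\hat P,\qquad\lambda\kappa(\rho-p_i)=(2\lambda-1)\hr+3(\lambda-1)\hat P-\lambda\hp_i .
\]
These expressions and $\hr+\hp_i$ are all positive on $(1,0,-s)$ for $0\le s<\frac12$. Apply Proposition \ref{p1} with $X>1$ and rescale. For $L_m=-\rho$ and any $\alpha$, a wormhole obeying all four conditions thus exists if and only if $\beta<-8\pi$.

\section{Conclusion}
We have determined all couplings for which $R+\alpha R^2+\beta T$ gravity has a static, spherically symmetric, asymptotically flat wormhole obeying the four energy conditions. For $L_m=P$, the linear theory requires $\beta<-48\pi/5$, and \eqref{ineq} gives exactly the masses and throat radii that its dominant energy condition allows. Any nonzero $\alpha$ extends the range to all $\beta<-8\pi$ and permits a perfect fluid as the source.

These are existence results, and they have physical limitations. On the branch $\beta<-8\pi$, dust of positive density repels in weak fields, so this branch does not describe observed gravity. No equation of state has been imposed, and stability has not been examined. The perfect-fluid solutions have $F<0$ near the throat. In the interval $-48\pi/5\le\beta<-8\pi$, a zero of $F$ is unavoidable when $\alpha<0$. We have not decided whether it can be avoided there when $\alpha>0$.

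\end{document}
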